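\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Standing waves of NLS with two competing powers]{Stability and instability for standing waves of the nonlinear Schr\"odinger equation with two competing powers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation in dimension $d\geq2$ with one focusing and one defocusing power. For all energy-subcritical exponents, we prove that stability changes at most once along the family of positive standing waves. When the lower power is the focusing one, a change occurs if and only if this power is mass-supercritical. We also prove the conjecture of Lewin and Rota Nodari on the mass of the standing waves, for all exponents if $d\leq4$ and up to the energy-critical exponent if $d\geq5$. The new ingredients are a concavity property of the frequency derivative of the profile and an exact formula for the derivative of the slope at its zeros.
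\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u+a_p|u|^{p-1}u+a_q|u|^{q-1}u=0,\qquad x\in\R^d,
\end{equation}
where $d\geq2$, $1<p<q$ and $a_pa_q<0$. After rescaling, either $a_p=1$ and $a_q=-1$ (the \emph{focusing-defocusing} case, FD), or $a_p=-1$ and $a_q=1$ (the \emph{defocusing-focusing} case, DF). We set
\[
p_c=1+\frac4d,\qquad p_S=1+\frac4{d-2}\quad(p_S=\infty\text{ if }d=2).
\]
For $q<p_S$, the Cauchy problem is locally well-posed in $H^1(\R^d)$ and the mass $M(u)=\frac12\|u\|_{L^2}^2$ is conserved. In the DF case we always assume $q<p_S$.

The function $e^{i\omega t}\phi(x)$, with $\omega>0$ and $\phi>0$, solves \eqref{eq:nls} when
\begin{equation}\label{eq:profile}
-\Delta\phi+\omega\phi-a_p\phi^p-a_q\phi^q=0.
\end{equation}
A positive solution vanishing at infinity exists exactly for $\omega\in(0,\omega^*)$, where $\omega^*$ is finite in the FD case and infinite in the DF case. It is unique up to translation, and we denote the radial one by $\phi_\omega$. The standing wave is (orbitally) \emph{stable} if solutions starting $H^1$-close to $\phi_\omega$ are global and remain close to $\phi_\omega$, up to phase shifts and translations. By the theory of Grillakis, Shatah and Strauss \cite{GrShSt}, stability is governed by the \emph{slope}
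\[
J(\omega)=\frac{d}{d\omega}M(\phi_\omega).
\]
As in \cite{KfLeTs22}, the family $(\phi_\omega)$ is of type S (resp.\ U) if all its members are stable (resp.\ unstable). It is of type US if, for some $\omega_c\in(0,\omega^*)$, they are unstable for $\omega\leq\omega_c$ and stable for $\omega>\omega_c$.

In dimension one, $J$ is an explicit integral \cite{IlKi93}. Building on works of Ohta \cite{Oh95} and Maeda \cite{Ma08}, Kfoury, Le Coz and Tsai \cite{KfLeTs22} determined its sign for all exponents and showed that stability changes at most once (see also Hayashi \cite{Ha21}).

No such formula is available for $d\geq2$. In the FD case, Lewin and Rota Nodari \cite{LeRo20} described $J$ near $0$ and $\omega^*$, and conjectured that it vanishes at most once. For $(p,q)=(3,5)$, this had been conjectured in \cite{KiOhPoVi17} ($d=3$) and \cite{CaSp21} ($d=2$). The case $(d,p,q)=(3,3,5)$ is the subject of the preprints \cite{ZhWaZh25,ZhZh23}. In the DF case, Fukaya and Hayashi proved instability for $q\geq p_c$, and gave sufficient conditions for instability at small frequencies when $q<p_c$ \cite{FuHa21,FuHa26}. The work closest to ours is that of Luo \cite{Lu26}, in dimension three. It shows that $J>0$ in the FD case with $p\leq7/3$. It also shows that $J$ has exactly one zero in some perturbative regimes, in particular when the focusing exponent is close to $7/3$. The other exponents with $7/3<p<q$ (FD) or $p<q<7/3$ (DF) are listed there as open.

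Our main result extends the theorem of \cite{KfLeTs22}, for competing powers, to all dimensions.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $1<p<q<p_S$.
\begin{enumerate}
\item Let $a_p>0>a_q$.
\begin{enumerate}
\item For $p\leq p_c$, the family $(\phi_\omega)$ is of type S.
\item For $p>p_c$, it is of type US.
\end{enumerate}
\item Let $a_p<0<a_q$.
\begin{enumerate}
\item For $q<p_c$, it is of type US if $J<0$ near $\omega=0$, and of type S otherwise.
\item For $q\geq p_c$, it is of type U.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (2)(b) is due to \cite{FuHa21}. The other cases follow from the next result, which also covers energy-supercritical exponents.

\begin{theorem}\label{thm:slope}
Let $d\geq2$ and $1<p<q$.
\begin{enumerate}
\item In the FD case with $p\leq p_c$, we have $J>0$ on $(0,\omega^*)$.
\item In the FD case with $p>p_c$, assume that $d\leq4$ or $q\leq p_S$. Then $J$ has exactly one zero $\omega_c$, and $J'(\omega_c)>0$.
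\item In the DF case with $q<p_c$, either $J>0$ on $(0,\infty)$, or $J$ has exactly one zero $\omega_c$ and $J'(\omega_c)>0$.
\end{enumerate}
\end{theorem}

This proves \cite[Conjectures 1 and 2]{LeRo20} in full for $d\in\{2,3,4\}$, and for $d\geq5$ whenever $p\leq p_c$ or $q\leq p_S$.

Three questions remain. First, we do not prove these conjectures when $d\geq5$, $p>p_c$ and $q>p_S$. Second, we do not treat two focusing powers, for which even the uniqueness of the profile is delicate (see \cite{SoZo26}). Third, in case (2)(a) of Theorem \ref{thm:main} we have no formula for the boundary between the two types, which is the line $2p+q=7$ when $d=1$. Both types occur. If $d\leq5$ and $p\geq1+\frac4{d+2}$, then $J(0^+)=-\infty$ by \cite{FuHa26}, so the type is US. If $d=3$, $q=2p-1$ and $p$ is close to $1$, it is S by \cite{Lu26}.

We prove that $J'>0$ at every zero of $J$, a strategy familiar from exact multiplicity results such as \cite{KoLiOu97}. We use the function $\theta=-r\phi'/\phi$ of the uniqueness theory \cite{Kw89,Mc93} as a variable. The first ingredient is that $\partial_\omega\log\phi$ is a concave function of $\theta$ (in the DF case, up to its zero). The second is an identity expressing $J'$ as the integral of this concavity against an explicit kernel $K$. The kernel need not be positive. For $d\leq4$ a polynomial inequality compensates for this. For $d\geq5$ we first show that $J\neq0$ when the profile is too flat near the origin. That step, and part (1) of Theorem \ref{thm:slope}, use the $d$-dimensional version of an identity of Luo \cite{Lu26}.

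Section \ref{sec:prelim} collects facts on the profile, and the concavity is proved in Section \ref{sec:concave}. The identities for $J$ and $J'$ are derived in Section \ref{sec:reform}. Section \ref{sec:ends} deals with the endpoints, and the theorems are proved in Section \ref{sec:sign}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The profile and the stability criterion}

We use the following known facts; see \cite[Theorem 2]{LeRo20} for the FD case and \cite[Section 2]{FuHa26} for the DF case. The profile $\phi=\phi_\omega$ satisfies $\phi'(r)<0$ for $r>0$, and the operator
\[
L=-\Delta+\omega-pa_p\phi^{p-1}-qa_q\phi^{q-1}
\]
has no radial kernel. It has exactly one negative eigenvalue, because $\phi$ is a minimizer under a single constraint and $\partial_1\phi\in\ker L$ changes sign. By nondegeneracy and standard ODE asymptotics, $\phi$ is smooth in $(\omega,r^2)$, it behaves like $r^{(1-d)/2}e^{-\sqrt\omega r}$ at infinity, and the derivatives of $\log\phi$ grow at most polynomially. Consequently, all boundary terms at infinity vanish in the computations below.

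For $q<p_S$, the standing wave is stable if $J(\omega)>0$ and unstable if $J(\omega)<0$ \cite{GrShSt}. It is also unstable if $J(\omega)=0$ and $J'(\omega)\neq0$; see \cite{CoPe03}, and \cite{Ma12} for nonlinearities of low regularity.

\subsection{Notation}

Let $\alpha=p-1$, $\beta=q-1$, $\nu=d-2$, $N=d+2$ and $\phi_0=\phi(0)$. With $D=s\frac d{ds}$, define
\[
g(s)=-\omega+a_ps^\alpha+a_qs^\beta,\qquad P=Dg,\qquad R=DP,\qquad W(s)=\frac2{s^2}\int_0^s\tau g(\tau)\,d\tau .
\]
We call \emph{trinomial} a nonzero combination of $1,s^\alpha,s^\beta$. By Descartes' rule, the number of its positive zeros, counted with multiplicity, is at most the number of sign changes of its coefficients.

From now on $t=\log r$, a dot denotes $d/dt$, and $\int$ means $\int_\R\,dt$. Functions of $s$ are evaluated at $s=\phi$, so that $t=-\infty$ corresponds to $s=\phi_0$. We set
\[
\theta=-\frac{\dot\phi}\phi,\quad\sigma=\frac{\dot\theta}\theta,\quad G=\frac{r^2g}\theta,\quad\chi=\frac{\partial_\omega\phi}\phi,\quad\mu=r^\nu\phi^2,\quad\rho=r^d\phi^2,\quad w=\mu\theta^2 .
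\]
Since $\phi'^2+\phi^2W$ decreases to $0$, we have $W(\phi_0)>0$. Also $g(\phi_0)>0$, so that as $t$ increases $g$ is first positive and then negative. We have $\theta\sim g(\phi_0)r^2/d$ at $-\infty$, and $\theta\to\infty$ at $+\infty$. Equation \eqref{eq:profile} gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\sigma=G+\theta-\nu,\qquad\dot G=(2-\sigma)G-r^2P,\qquad\dot g=-\theta P,\qquad\dot P=-\theta R,\\
\dot\mu=(\nu-2\theta)\mu,\qquad\dot\rho=(d-2\theta)\rho,\qquad\dot w=(2G-\nu)w .
\end{gathered}
\end{equation}
The operator $\cL\psi=L(\psi\phi)/\phi=-\rho^{-1}(\mu\dot\psi)^{\cdot}-P\psi$ is symmetric for the weight $\rho$, and
\begin{equation}\label{eq:L}
\cL1=-P,\qquad\cL\theta=-2g,\qquad\cL\chi=-1 .
\end{equation}
We drop the factor $|\mathbb S^{d-1}|$, so that $J=\int\rho\chi$.

\subsection{Inequalities for the profile}

\begin{lemma}\label{lem:shape}
The following hold on $\R$.
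\begin{enumerate}
\item $\dot\theta>r^2(g-W)$.
\item If $d\geq3$, then $\sigma>2-2\theta/\nu$.
\item If $\dot\theta(t)\leq0$, then $g<0$ on $[t,\infty)$. In the FD case, $\dot\theta>0$ everywhere.
\item In the FD case with $\nu\alpha\leq4$, we have $\sigma\geq2-\frac12\theta\max(\eta,0)$, where $\eta=P/(g+\omega)<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\Pi=\mu\dot\theta-\rho(g-W)$ and $\Pi_\kappa=\mu\theta(\sigma-2+\kappa\theta/2)$ vanish at $\pm\infty$, and
\begin{equation}\label{eq:poho}
\dot\Pi=\frac\rho2(4W-\nu DW),\qquad\dot\Pi_\kappa=\rho\theta\Big[\Big(2-\frac{\kappa\nu}2\Big)\frac\theta{r^2}+\kappa g-P\Big].
\end{equation}
Let $h\in\{g,W\}$. The trinomial $4h-\nu Dh$ is negative near $s=0$, and we claim that it changes sign at most once on $(0,\phi_0)$. This follows from Descartes' rule, except in the FD case with $\nu\beta<4$. In that case it is increasing where $Dh>0$, since $D^2h<\alpha Dh$. It is positive where $Dh\leq0$, since there $h\geq h(\phi_0)>0$. This proves the claim. Hence $\Pi$ and $\Pi_{4/\nu}$ first increase and then decrease, which gives (1) and (2).

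If $\dot\theta(t)\leq0$, then $\theta>\nu$ by (2), so $G=\sigma+\nu-\theta<0$. In the FD case $P>0$ where $g<0$, and we get the contradiction $\mu\dot\theta(t)=\int_t^\infty\rho(P\theta-2g)>0$. This proves (3).

For (4), note that $\dot\eta=\theta(\alpha-\eta)(\beta-\eta)>0$. If $\eta(t_1)\leq0$, then $\dot\Pi_0>0$ before $t_1$, so $\sigma(t_1)>2$. Otherwise take $\kappa=\eta(t_1)$ and suppose that $\Pi_\kappa(t_1)<0$. On the component of $\{\Pi_\kappa<0\}$ containing $t_1$, the function $\theta/r^2$ decreases. Moreover $\kappa g-P=(\kappa-\eta)(g+\omega)-\kappa\omega$. So on this component the bracket in \eqref{eq:poho} is larger than its value at $t_1$ for $t<t_1$, and smaller for $t>t_1$. Whatever the sign of that value, $\Pi_\kappa$ cannot vanish at both ends of the component, a contradiction.
\end{proof}

\section{The frequency derivative of the profile}\label{sec:concave}

Let $Y$ solve $\cL Y=0$ with $Y(-\infty)=1$. Let $Z$ solve $\cL Z=0$, with $Z\phi$ decaying at infinity and $-\mu\dot Z\to1$ at $-\infty$. By Sturm's theory, each has exactly one zero, denoted by $t_Y$ and $t_Z$, where it passes from positive to negative values. We have $t_Z<t_Y$. Otherwise the quadratic form of $\cL$ would vanish on the plane spanned by $Y\mathbf 1_{t<t_Y}$ and $Z\mathbf 1_{t>t_Z}$. For $\zeta\in\{Y,Z\}$, Green's formula reads
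\begin{equation}\label{eq:green}
\int_{t'}^{t''}\rho\,\zeta\,\cL\psi=\big[\mu(\dot\zeta\psi-\zeta\dot\psi)\big]_{t'}^{t''}.
\end{equation}
Applied on $(-\infty,t_Y)$ to $(Y,\chi)$, on $(t_Z,\infty)$ to $(Z,\theta)$, and on $\R$, it gives
\begin{equation}\label{eq:YZ}
\chi(t_Y)>0,\qquad g>0\text{ on }[-\infty,t_Z],\qquad\int\rho Z\cL\psi=\psi(-\infty),\qquad\int\rho Zg=0 .
\end{equation}

As long as $\dot\theta>0$, we regard $\chi$ as a function of $\theta$. Its tangent at $t$ is $c_0+c_1\theta$, with
\[
c_1=\dot\chi/\dot\theta,\qquad c_0=\chi-c_1\theta .
\]
These functions extend continuously to $t=-\infty$. Define the trinomial $h_t=c_0(t)P+2c_1(t)g-1$, whose coefficients are
\[
-(1+2\omega c_1),\qquad a_p(\alpha c_0+2c_1),\qquad a_q(\beta c_0+2c_1),
\]
and set $H(t)=h_t(\phi(t))$. From \eqref{eq:L} we obtain $H(-\infty)=0$ and
\begin{equation}\label{eq:H}
\dot\theta\,\dot c_1=-r^2H,\qquad\dot c_0=-\theta\dot c_1,\qquad(\mu\dot\theta H)^\cdot=-\mu\theta\dot\theta\,(Dh_t)(\phi(t)).
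\end{equation}
Since $h_t=\cL(\chi-c_0(t)-c_1(t)\theta)$, formula \eqref{eq:green} gives
\begin{equation}\label{eq:orth}
\int_{-\infty}^t\rho Yh_t=0,\qquad\int_t^\infty\rho Zh_t=0 .
\end{equation}
We call $h_t$ \emph{good} if its coefficients have signs $(-,+,-)$, and \emph{bad} if they have signs $(+,-,+)$.

\begin{lemma}\label{lem:twozeros}
If $h_t$ vanishes at some $t'\in[-\infty,t]$, then it changes sign on $(t,\infty)$. In particular, it has two simple zeros and is good or bad. Moreover, if $h_{-\infty}$ is good, then $H>0$ near $-\infty$, and $h_t$ is bad at the first zero $t$ of $H$, if there is one.
\end{lemma}

\begin{proof}
If there is no sign change, then one of $h=\pm h_t$ is positive on $(t,\infty)$, and $t<t_Z$ by \eqref{eq:orth}. Choose $C>0$ such that $h-Cg$ vanishes at $t_Z$. This trinomial is negative at $t'$ and positive near $+\infty$, so $t_Z$ is its only zero in between. Hence
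\[
\int_t^\infty\rho Zh<C\int_t^\infty\rho Zg=-C\int_{-\infty}^t\rho Zg\leq0,
\]
which contradicts \eqref{eq:orth}. Thus, when $H(t)=0$, the value $\phi(t)$ is the larger zero of $h_t$. There $Dh_t<0$ if $h_t$ is good, and $Dh_t>0$ if it is bad. The last assertion now follows from \eqref{eq:H}.
\end{proof}

\subsection{The focusing-defocusing case}

\begin{proposition}\label{prop:FD}
In the FD case, $\dot c_0>0$ on $\R$. If $P(\phi_0)\geq0$, then $\chi(-\infty)>0$.
\end{proposition}

\begin{proof}
Assume that $H(t)=0$ and that $h_t$ is bad. Then $c_1<0$, and we claim that $c_0\leq0$. If $c_0>0$, then $|\alpha c_0+2c_1|>|\beta c_0+2c_1|$, so $Dh_t(\phi(t))>0$ forces $P<0$ at $t$. Then $g\geq g(\phi_0)>0$ at $t$, and $H(t)<0$, which is absurd.

Suppose that $h_{-\infty}$ is bad. For $t\leq t_Y$, by \eqref{eq:orth}, $h_t$ vanishes before $t$. So it is good or bad, hence bad by continuity. Therefore $\dot\chi<0$ on $(-\infty,t_Y]$ and $c_0(-\infty)>\chi(t_Y)>0$, contradicting the claim. So $h_{-\infty}$ is good.

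At a first zero $t$ of $H$, the trinomial $h_t$ would be bad and would not vanish before $t$. So $t>t_Y$ by \eqref{eq:orth}. By concavity, $c_0(t)+c_1(t)\theta(t_Y)\geq\chi(t_Y)>0$, so $c_0(t)>0$, again a contradiction. Hence $H>0$ and $\dot c_0>0$.

If $P(\phi_0)\geq0$, then $g$ decreases with $t$, so $\int\rho Z(g-g|_{t_Z})>0$. By \eqref{eq:YZ}, $\chi(-\infty)=-\int\rho Z>0$.
\end{proof}

\subsection{The defocusing-focusing case}

Here $\theta$ need not be monotone, and we prove a weaker statement.

\begin{proposition}\label{prop:DF}
In the DF case, the following property holds.
\begin{itemize}
\item[(C)] We have $\chi(-\infty)>0$, and $\chi$ has a unique zero $t_0$. On $(-\infty,t_0]$, $\dot\theta>0$ and $\dot c_0>0$. For $0\leq c<c_0(t_0)$, the function $(\chi-c)/\theta$ has negative derivative on $[t_0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: $\dot\theta>0$ until $\theta$ has passed $2/\beta$.} Let $t_1$ be a first zero of $\dot\theta$, and $\theta_1=\theta(t_1)$. By Lemma \ref{lem:shape}, $g<0$ on $[t_1,\infty)$, so $t_1>t_Z$. Formula \eqref{eq:green} with $\psi=\theta_1-\theta$ gives $\int_{t_1}^\infty\rho|Z|(2g-\theta_1P)=0$. Since $P>\alpha g$, this forces $\theta_1>2/\alpha>2/\beta$.

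\emph{Step 2: up to $t_0$.} The function $\psi=\chi-\frac1{\alpha\omega}+\frac\theta{2\omega}$ satisfies $\cL\psi=\frac{\beta-\alpha}{\alpha\omega}s^\beta$. Choose $C>0$ such that $s^\beta-Cg$ vanishes at $t_Z$. By Descartes' rule it has the sign of $-Z$, so $\psi(-\infty)<0$ by \eqref{eq:YZ}. A bad $h_{-\infty}$ would give $\alpha c_0>-2c_1>1/\omega$, that is, $\psi(-\infty)>0$. So $h_{-\infty}$ is good.

Thus $\Gamma=\beta c_0+2c_1$ is negative at $-\infty$. There $c_0(P-\beta g)=1-\Gamma g>0$ and $P>\beta g$, so $\chi(-\infty)>0$. By \eqref{eq:H}, $\Gamma$ decreases as long as $H>0$ and $\theta<2/\beta$, whereas a bad $h_t$ has $\Gamma>0$. Hence $H>0$ up to the time when $\theta=2/\beta$, and at that time $\chi=\Gamma/\beta<0$. So $\chi$ has a first zero $t_0$, with $\theta(t_0)<2/\beta$, and $\dot c_0>0$ on $(-\infty,t_0]$. Formula \eqref{eq:green} for $(Y,\chi)$ on $(-\infty,t_0)$ shows that $t_0>t_Y$.

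\emph{Step 3: after $t_0$.} The derivative of $(\chi-c)/\theta$ at $t_0$ is $(c-c_0)\dot\theta/\theta^2<0$. Suppose that it first vanishes at $t_2>t_0$, and let $\ell$ be the value of $(\chi-c)/\theta$ there. Then $\ell<-c/\theta(t_0)$, so $\ell<0$ and $\beta c+2\ell<0$. By treating $c=0$ first, we may assume that $\chi(t_2)<0$. A subscript $2$ denotes a value at $t_2$.

The function $\chi-c-\ell\theta$ has a double zero at $t_2$ and is positive just before. So its image $h=cP+2\ell g-1$ under $\cL$ satisfies
\[
h_2\leq0,\qquad\int_{t_2}^\infty\rho|Z|h=0,\qquad\int_{-\infty}^{t_2}\rho Yh=0 .
\]
As a function of $s$, $h$ increases up to a point $\bar s$ with $P(\bar s)\geq0$, and then decreases. Therefore $\phi_2>\bar s$ and $h(\bar s)>0$. In particular, on $(-\infty,t_2)$ we have $P>0$, and $-h$ is positive and decreasing. On $(t_2,\infty)$ we have $P\leq P_2$.

We claim that $\dot\theta(t_2)>0$. From $\int_{t_2}^\infty\rho|Z|(h-h_2)\geq0$ we get
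\[
0\geq\int_{t_2}^\infty\rho|Z|(g-g_2)=\int_0^{\phi_2}r^{d-1}z\,(g(s)-g_2)\,s\,ds,\qquad z=\frac{Z\phi}{\phi'}>0 .
\]
Since $(r^{d-1}\phi'^2z')'=-(d-1)r^{d-3}\phi'^2z<0$, the function $z$ increases with $r$. As $r$ increases, $g-g_2$ is first negative and changes sign at most once. So the inequality persists without the weight $r^{d-1}z$. This means $W_2\leq g_2$, and Lemma \ref{lem:shape}(1) proves the claim.

Write $\langle k\rangle=\int_{-\infty}^{t_2}\rho Yk$. The monotonicity of $h$ gives $\langle1\rangle<0$. Next, choose $C>0$ such that $k=-h-CP$ vanishes at $t_Y$. We have $k(\bar s)<0$. If the coefficient $2|\ell|-\beta(c+C)$ of $s^\beta$ in $k$ were nonpositive, then $Dk\leq(c+C)(\beta P-R)<0$ for $s\geq\bar s$, which is impossible. So $k$ has exactly one zero in $(\bar s,\infty)$, and $0<\langle k\rangle=-C\langle P\rangle$. By \eqref{eq:green}, at $t_2$ we have $\mu\dot Y=-\langle P\rangle>0$, and then
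\[
\langle1\rangle=\mu(Y\dot\chi-\dot Y\chi)>0,
\]
because $Y<0$, $\dot\chi=\ell\dot\theta<0$ and $\chi<0$. This contradiction concludes the proof.
\end{proof}

\section{Reformulation of the slope and of its derivative}\label{sec:reform}

In this section we assume that $J(\omega)=0$. We set
\[
m(t)=\int_{-\infty}^t\rho\chi=-\int_t^\infty\rho\chi,\qquad\Lambda=\frac d2-\theta .
\]

\subsection{The quadratic form}

Identity \eqref{eq:luo} below is due to Luo \cite[Section 2.2]{Lu26} when $d=3$.

\begin{lemma}\label{lem:form}
Let $v=m/\rho$, and let $j$ be a continuous piecewise affine function of $\theta$. Then
\begin{equation}\label{eq:form}
\int\mu V\dot v^2+\int\rho\theta(4P-dR)v^2\leq0,\qquad V=6\dot\theta-\frac{dj}{dt}-2(1+j)\sigma+4-2\theta-j(j+\nu-2\theta).
\end{equation}
For $j=\kappa\theta-1$, we have $V=(6-3\kappa)\dot\theta+V_0$, with $V_0=d+1-(4+(d-4)\kappa)\theta+\kappa(2-\kappa)\theta^2$.
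\end{lemma}

\begin{proof}
Let $\mathcal B(\psi_1,\psi_2)=\int(\mu\dot\psi_1\dot\psi_2-\rho P\psi_1\psi_2)$. We have $\chi=\dot v+2\Lambda v$ and $\mathcal B(\chi,\chi)=-J=0$. Integration by parts gives
\[
\mathcal B(\Lambda v,\Lambda v)=\int\big(\rho v^2\Lambda\cL\Lambda+\mu\Lambda^2\dot v^2\big),\qquad
\mathcal B(\Lambda v,\dot v)=\int\big(\rho v\dot v\,\cL\Lambda+\mu(\tfrac32\dot\theta+\Lambda-\Lambda^2)\dot v^2\big).
\]
Since $\dot\rho=2\Lambda\rho$ and $\cL\Lambda=2g-\frac d2P$, we obtain
\begin{equation}\label{eq:luo}
0=\int\mu\big(\ddot v^2+(6\dot\theta+4\Lambda-r^2P)\dot v^2\big)+\int\rho\theta(4P-dR)v^2 .
\end{equation}
Now subtract $\int\mu(\ddot v-(\sigma+j)\dot v)^2$, integrate the cross term by parts, and use $\dot\sigma+\sigma^2+(\nu-2\theta)\sigma=2G-r^2P$.
\end{proof}

\subsection{The derivative of the slope}

Let $\psi$ be a linear combination of $1,\theta,\chi$. By \eqref{eq:L}, $\cL\psi=-F$ for a trinomial $F$. Define
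\[
T(\psi)=\int\rho\big(3(F+DF)\psi^2-(P+R)\psi^3\big).
\]
Differentiating $L\partial_\omega\phi=-\phi$ gives $L\partial_\omega^2\phi=\phi((P+R)\chi^2-2\chi)$. Pairing this with $\partial_\omega\phi$ yields $J'=T(\chi)$. We set
\[
a=\frac\psi\theta,\qquad\delta=-\dot a,\qquad f=\frac{r^2F}\theta,\qquad I=w\big(Nfa^2-\delta^2(Na-3\delta)\big).
\]
By \eqref{eq:rules} and \eqref{eq:L},
\begin{equation}\label{eq:rules2}
(w\delta)^\cdot=w(2Ga-f),\qquad(wf)^\cdot=(2+G-\theta)wf-\rho\theta^2DF .
\end{equation}

\begin{lemma}\label{lem:E}
The integrand of $T(\psi)$ equals $I+\dot E$, where $E=E_1+E_2$ and
\[
E_1=w\big((r^2P+(2+\sigma)G)a^3-3Ga^2\delta-3fa^2\big),\qquad E_2=wa\delta\big((d-4)a+3\delta\big).
\]
In particular, $T(\psi)=\int I$ if $\psi(-\infty)=0$.
\end{lemma}

\begin{proof}
Let $X=G\big((8-2d)a^3-12a^2\delta+6a\delta^2\big)+6fa\delta$. By \eqref{eq:rules} and \eqref{eq:rules2}, $\dot E_1$ is the integrand plus $w(X-6fa^2)$, and
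\[
\dot E_2=w\big(-X-(d-4)fa^2+\delta^2(Na-3\delta)\big).
\]
If $\psi(-\infty)=0$, then $a,\delta,f$ are bounded near $-\infty$, so $E\to0$ there.
\end{proof}

Now take $\psi=\chi$, so that $F=1$ and $\dot m=wfa$. Define
\begin{align*}
K&=(N-2\theta)m-2wfa+w\big(\delta^2-(\nu-2\theta)a\delta+2(\nu-\theta)a^2\big),\\
B&=-Nm+w\delta(Na-3\delta).
\end{align*}
Differentiation, using \eqref{eq:rules} and \eqref{eq:rules2}, gives
\begin{gather}
(K/\theta)^\cdot=\sigma B/\theta,\qquad-\delta B=I-(Nam)^\cdot,\label{eq:KB}\\
\dot B=2w\big(G(Na^2-6a\delta+3\delta^2)-f(Na-3\delta)-2(d-1)\delta^2\big).\label{eq:Bdot}
\end{gather}
For the first identity, substitute $G=\sigma+\nu-\theta$ in $\dot K$. The terms without $\sigma$ cancel, and the others add up to $\sigma(K+B)$.

\begin{lemma}\label{lem:Jprime}
If $\dot\theta>0$ on $(-\infty,t_*]$, then
\begin{equation}\label{eq:Jprime}
J'(\omega)=\int_{-\infty}^{t_*}\frac K\theta\,\dot c_0+\int_{t_*}^\infty B\,\frac d{dt}\Big(\frac{\chi-c_0(t_*)}\theta\Big).
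\end{equation}
If $K(t_*)=0$, the last integral equals $-\int_{t_*}^\infty\delta B$.
\end{lemma}

\begin{proof}
On $(-\infty,t_*]$ we have $c_0=\theta(a-c_1)$ and $\delta=\sigma c_0/\theta$. Let $\Omega=E+Nam-c_0K/\theta$. Expanding in powers of $c_1$, we find
\[
\Omega=(2c_0+Nc_1)m+\frac{\rho H\chi^2}\theta+c_1\mu\big(\dot\chi^2+(\nu-2\theta)\chi\dot\chi+(\dot\theta+r^2P)\chi^2-2r^2\chi\big).
\]
Hence $\Omega\to0$ at $-\infty$. By Lemma \ref{lem:E} and \eqref{eq:KB}, the integrand of $T(\chi)$ is $-\delta B+(E+Nam)^\cdot$. On $(-\infty,t_*]$ this equals $K\dot c_0/\theta+\dot\Omega$. Therefore
\[
J'=\int_{-\infty}^{t_*}\frac K\theta\dot c_0-\int_{t_*}^\infty\delta B-c_0(t_*)\frac K\theta(t_*),
\]
and $(K/\theta)(t_*)=\int_{t_*}^\infty B\,(1/\theta)^\cdot$ by \eqref{eq:KB}.
\end{proof}

\section{The slope at the endpoints}\label{sec:ends}

\begin{proposition}\label{prop:ends}
In the FD case, $J>0$ near $\omega^*$. Under the assumptions of Theorem \ref{thm:slope}(2), $J<0$ near $0$. In the DF case with $q<p_c$, $M(\phi_\omega)\to\infty$ as $\omega\to\infty$.
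\end{proposition}

\begin{proof}
The first two statements are contained in \cite[Theorems 3 and 4]{LeRo20}. In the DF case, \eqref{eq:profile} and the Gagliardo--Nirenberg and Young inequalities give
\[
\omega\|\phi\|_{L^2}^2\leq\|\phi\|_{L^{q+1}}^{q+1}-\|\nabla\phi\|_{L^2}^2\leq C\|\phi\|_{L^2}^{2+4\beta/(4-d\beta)}.\qedhere
\]
\end{proof}

\section{Determination of the sign of the slope}\label{sec:sign}

\subsection{Location of the zeros in the focusing-defocusing case}

We will use the identity
\begin{equation}\label{eq:PR}
4P-dR=(4-d\alpha)P+d\beta(\beta-\alpha)s^\beta .
\end{equation}
Note also that the function $v$ of Lemma \ref{lem:form} does not vanish on any interval, since $\cL\chi=-1$.

\begin{proposition}\label{prop:sub}
In the FD case with $p\leq p_c$, $J$ has no zero.
\end{proposition}

\begin{proof}
Assume that $J(\omega)=0$. Take $\kappa=4/(d+4)$ in Lemma \ref{lem:form}, and set $\vartheta=\theta/(d+4)$. Then $V\geq4\dot\theta+V_0$, where
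\[
V_0=d+1-8d\vartheta+8N\vartheta^2=d+1-16\vartheta^2-8\vartheta(d-\theta).
\]
If $\theta\leq d$, then $16\vartheta^2\leq d$, and Lemma \ref{lem:shape}(4) gives $4\dot\theta\geq8\theta(d-\theta)/d$. So $V>0$. For $\theta\geq d$, $V_0$ is increasing in $\theta$, hence positive. Moreover, $4\theta+V_0=d+1-4(d-4)\vartheta+8N\vartheta^2$ has negative discriminant. Thus $V\geq4\theta(\sigma-1)_+$.

Let $b=\mu\theta(\sigma-1)_+$. We have $\rho\theta P=\mu\theta(\sigma+\nu)-(\mu\theta(\sigma-1))^\cdot$, and $P>0$ where $\sigma\leq1$ by Lemma \ref{lem:shape}(4). So $\rho\theta P\geq b-\dot b$ almost everywhere, and
\[
\int\rho\theta Pv^2\geq\int b(v^2+2v\dot v)\geq-\int b\dot v^2\geq-\frac14\int\mu V\dot v^2 .
\]
Since $0\leq4-d\alpha<4$, identity \eqref{eq:PR} now contradicts \eqref{eq:form}.
\end{proof}

\begin{proposition}\label{prop:flat}
In the FD case with $d\geq5$ and $p_c<p<q\leq p_S$, $J(\omega)=0$ implies $P(\phi_0)\geq0$.
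\end{proposition}

\begin{proof}
Assume that $J(\omega)=0$ and $\phi_0>s_P$, where $s_P$ is the positive zero of $P$. Set
\[
y=\frac4\nu\log\frac{s_P}\phi,\qquad\xi=1-\frac1y,\qquad\Theta=\frac\theta\nu,\qquad\gamma=\frac RP .
\]

\emph{Step 1: the profile.} For $y>0$, both $u=\eta$ and $u=\gamma$ satisfy $u<\alpha$ and
\[
\dot u=\theta(\alpha-u)(\beta-u)\leq\theta(4/\nu-u)^2.
\]
At $y=0$ we have $\eta=0$ and $\gamma=-\infty$. Hence $\nu\eta\leq4y/(1+y)$ and $\nu\gamma\leq4\xi$. Lemma \ref{lem:shape}(4) then gives
\[
2\frac{d\Theta}{dy}\geq1-\frac{y}{1+y}\Theta.
\]
The function $y(8-y)/16$ is a subsolution, because it is at most $(1+y)/4$. Since $\Theta$ increases,
\[
\Theta\geq\frac{y(8-y)}{16}\quad\text{for }0\leq y\leq4,\qquad\Theta\geq1\quad\text{for }y\geq4 .
\]

\emph{Step 2: the weight $V$.} If $d=5$, take $j=\min(1,\frac45\theta-1)$. Then $V=\frac{18}5\dot\theta+\frac{24}{25}(\theta-\frac52)^2$ for $\theta<\frac52$, and $V=(6-4/\theta)\dot\theta$ for $\theta>\frac52$. If $d\geq6$, take $j=3\Theta-1$. Then
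\[
V=\Big(6-\frac9\nu\Big)\dot\theta+(1-\Theta)\big(\nu+3-(6\nu-9)\Theta\big)\geq\Big(\frac72-\frac3\nu\Big)\dot\theta\geq\frac{11}4\dot\theta .
\]
Indeed, the product is nonnegative if $\Theta\geq1$. If $\Theta<1$, it is at least $-(5\nu-12)\Theta(1-\Theta)$, and $\dot\theta>2\nu\Theta(1-\Theta)$ by Lemma \ref{lem:shape}(2).

By Lemma \ref{lem:shape}(1), $\dot\theta>r^2P/(\alpha+2)$. Thus $V>0$ everywhere, and $\mu V\geq2\rho P/\lambda$ for $y\geq1$, where
\[
\lambda=2\ \ (d=5,\ y<4),\qquad\lambda=\tfrac{10}7\ \ (d=5,\ y\geq4),\qquad\lambda=\tfrac{24}{11}\ \ (d\geq6).
\]

\emph{Step 3: a Hardy inequality.} Let $\Phi=0$ for $y\leq1$, $\Phi=\xi$ for $1\leq y\leq4$, and $\Phi=2\xi-\frac34$ for $y\geq4$. Subtract $\int(2\rho P\Phi v^2)^\cdot=0$ from \eqref{eq:form}.

The region $y<1$ gives a positive contribution. Indeed $4P-dR>0$ there, by \eqref{eq:PR} if $P\leq0$, and because $\gamma<0$ otherwise. For $y>1$, the integrand is at least
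\[
2\rho P\Big(\frac{\dot v^2}\lambda-2\Phi v\dot v+Av^2\Big),\qquad A=\Theta\Big(2\nu-2d\xi+(2\nu+4\xi)\Phi-4\frac{d\Phi}{dy}\Big)-d\Phi .
\]
Here we used $\nu\gamma\leq4\xi$ and $\Phi<d/2$. To contradict \eqref{eq:form}, it suffices to show that $A\geq\lambda\Phi^2$.

For $1<y<4$, we have $A=\Theta(2+4\xi)-5\xi+(d-5)(2\Theta-\xi)$. By Step 1, $2\Theta-\xi\geq\frac18$ and
\[
\Theta(2+4\xi)-5\xi-2\xi^2\geq\frac{(y-2)^2(14y-3y^2-4)}{8y^2}\geq0 .
\]
So $A\geq2\xi^2+(d-5)/8\geq\lambda\xi^2$, because $\xi\leq\frac34$.

For $y>4$, we have $A=\Theta(\frac d2-9+(2d+5)\xi)-d\Phi\geq\frac54d-9+5\xi$. By convexity of $\Phi^2$, it remains to check $\xi=\frac34$ and $\xi=1$. The required inequalities $5d-21\geq\frac94\lambda$ and $5d-16\geq\frac{25}4\lambda$ both hold.
\end{proof}

\subsection{The derivative of the slope at a zero}

Where $a>0$, we write $x=\delta/a$. We need one lemma for low dimensions and one for high dimensions.

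\begin{lemma}\label{lem:low}
Let $d\leq4$, and let $\psi$ be as in Lemma \ref{lem:E}. Assume that $f>0$ and $\delta>0$ on $\R$, and that $a(t_0)=0$. Then for $t_1<t_0$,
\[
\int_{t_1}^\infty I\geq\int_{t_0}^\infty I-\frac{12}5\big(wa^2(a-\delta)\big)(t_1),\qquad\int_{t_0}^\infty I>0 .
\]
\end{lemma}

\begin{proof}
Clearly $I>0$ where $a\leq0$. By \eqref{eq:rules2}, $(wa^2(a-\delta))^\cdot=w(fa^2-\nu a^3-3a^2\delta+2a\delta^2)$. So, where $a>0$,
\[
I-\tfrac{12}5\big(wa^2(a-\delta)\big)^\cdot=(N-\tfrac{12}5)wfa^2+wa^3\pi_d(x),\qquad\pi_d(x)=\tfrac{12}5(\nu+3x-2x^2)-x^2(N-3x).
\]
The polynomials $\pi_2=\frac x5(15x^2-44x+36)$, $\pi_4=3(x-2)^2(x+\frac25)$ and $\pi_3=\frac12(\pi_2+\pi_4)$ are nonnegative for $x\geq0$.
\end{proof}

If $J=0$ and (C) holds, then for $\psi=\chi$ we have $\delta>0$ and $m>0$ on $\R$. In particular, $B<0$ on $[t_0,\infty)$.

\begin{lemma}\label{lem:high}
Let $d\geq5$. Assume that $J(\omega)=0$, that \textup{(C)} holds, and that $P>0$ at every $t\in\R$ where $g>0$. Then there is no $t_1<t_0$ at which $K\leq0$, $B=0$ and $\dot B\geq0$.
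\end{lemma}

\begin{proof}
Suppose that $t_1$ exists. At this point, set
\[
z=\frac fa,\qquad S=N-6x+3x^2>0,\qquad Q=2(d-1)x-S=x(2N-3x)-N.
\]
The condition $B=0$ reads $Nm=wa^2x(N-3x)$, so $0<x<N/3$. The conditions $K\leq0$ and $\dot B\geq0$ become
\begin{gather}
z\geq\nu+2x-x^2+\theta\Big(\frac{3x^2}N-1\Big),\label{eq:e1}\\
z(N-3x)+2(d-1)x^2\leq GS.\label{eq:e2}
\end{gather}
Hence $G>0$, and $g$ is positive and decreasing on $(-\infty,t_1]$.

\emph{Step 1: a lower bound for $G$.} By \eqref{eq:rules2}, $w\delta=\int_{-\infty}^{t_1}(2g-1/a)\dot m\geq(2g-1/a)m$. Since $ga=G/z$, this gives $z\geq2G(N-3x)/(2N-3x)$. Inserting this in \eqref{eq:e2} yields $2(d-1)\leq3GQ/(Q+N)$. So $Q>0$ and
\[
2G-\nu\geq\frac{N(Q+4d-4)}{3Q}.
\]

\emph{Step 2: $\sigma-2\leq2\theta/(2G-\nu)$ at $t_1$.} We may assume that $\sigma(t_1)>2$. On the maximal interval $(t',t_1]$ where $\sigma>2$, $G$ decreases by \eqref{eq:rules}, so $\dot w\geq(2G(t_1)-\nu)w$. By \eqref{eq:poho}, $\dot\Pi_0\leq2w$ on this interval, and $\Pi_0(t')=0$. Integration gives the claim.

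Now insert \eqref{eq:e1} and $G=d-\theta+(\sigma-2)$ in \eqref{eq:e2}. The result factorizes as
\[
Q\Big(2-x+\frac{3\theta x}N\Big)\leq(\sigma-2)S.
\]
By Steps 1 and 2,
\begin{equation}\label{eq:e3}
x-2\geq\frac{3\theta}N\big(x-\Sigma(x)\big),\qquad\Sigma(x)=\frac{2S}{Q+4d-4}.
\end{equation}
Since $Q>0$, we have $\Sigma(x)<x$, and therefore $x>2$.

\emph{Step 3: $\nu(x-2)<2\theta(x-1)$ at $t_1$.} This is clear if $\theta\geq\nu/2$. Otherwise, let $U=w(2(\nu-\theta)a-(\nu-2\theta)\delta)$. On $(-\infty,t_1]$, Lemma \ref{lem:shape}(2) gives
\[
\dot U=w\big((\nu-2\theta)f+2\sigma((\nu-\theta)a+\theta\delta)-2(\nu-\theta)\delta\big)>\Big(2-\frac{2\theta}\nu\Big)U .
\]
So $Ur^{-2}\phi^{-2/\nu}$ increases. It tends to $0$ at $-\infty$, since $U=O(r^d)$. Hence $U(t_1)>0$, which is the claim. Together with \eqref{eq:e3}, it gives
\begin{equation}\label{eq:e4}
\Upsilon(x):=(d-10)x+2N-3\nu\Sigma(x)<0 .
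\end{equation}

\emph{Step 4: conclusion.} On $(-\infty,t_1]$ we have $\dot G\leq G(d-\theta-G)$, so $G\leq d$. Thus $(wf)^\cdot\leq Nwf$, and $m\geq wfa/N$ since $a$ decreases. This means $z\leq x(N-3x)$. If $d\leq10$, then $3x^2>N$, and \eqref{eq:e1} gives $(x-1)(2x-\nu)\leq0$. So in every dimension $2<x\leq\min(\nu/2,N/3)$. In particular $d\geq7$.

On $[2,N/3]$,
\[
\Sigma(x)+2=4(d-1)\Big(2N+6-3x-\frac{N+24}{x+2}\Big)^{-1}
\]
is the reciprocal of a positive concave function. So $\Upsilon$ is concave there. Finally,
\[
\Upsilon(2)=4(d-4)-\frac{6\nu N}{7d-10}>0,\qquad\Upsilon\Big(\frac\nu2\Big)=\frac{N(d-10)^2}{2(d+26)},\qquad\Upsilon\Big(\frac N3\Big)=\frac{N^2(d-10)}{3(d+14)}.
\]
The right endpoint of the range of $x$ is $\nu/2$ if $d\leq10$ and $N/3$ if $d\geq10$. Hence $\Upsilon(x)\geq0$, which contradicts \eqref{eq:e4}.
\end{proof}

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:slope}(2) or (3), $J(\omega)=0$ implies $J'(\omega)>0$.
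\end{proposition}

\begin{proof}
\emph{First case: $\chi(-\infty)>0$.} Then (C) holds. This is Proposition \ref{prop:DF} in the DF case. In the FD case, it follows from Proposition \ref{prop:FD} and $\int\rho\chi=0$. Near $-\infty$ we have $\delta\sim2a$, so $K\sim4\mu\chi^2>0$.

If $K>0$ on $(-\infty,t_0)$, take $t_*=t_0$ in \eqref{eq:Jprime}. The first integral is positive and the second is nonnegative, so $J'>0$.

Otherwise, let $t_*<t_0$ be the first zero of $K$. By Lemma \ref{lem:Jprime}, $J'>-\int_{t_*}^\infty\delta B$, so we are done if $B\leq0$ on $[t_*,\infty)$. If not, let $t_1=\inf\{t\geq t_*:B(t)>0\}<t_0$. By \eqref{eq:KB}, $B(t_*)\leq0$, and at $t_1$ we have $K\leq0$, $B=0$ and $\dot B\geq0$.

For $d\geq5$ this contradicts Lemma \ref{lem:high}. Its last hypothesis holds because $P>\beta g$ in the DF case, and by Proposition \ref{prop:flat} in the FD case. For $d\leq4$, \eqref{eq:KB} and Lemma \ref{lem:low} give
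\[
J'>-\int_{t_1}^\infty\delta B>\Big(a\big(Nm-\tfrac{12}5wa(a-\delta)\big)\Big)(t_1).
\]
It remains to check that $m\geq wa(a-\delta)$ on $(-\infty,t_0)$. This is clear where $\delta\geq a$, in particular near $-\infty$. Elsewhere the difference increases, since its derivative is $w((d-1)a^2-(a-\delta)^2)$.

\emph{Second case: $\chi(-\infty)\leq0$.} By Propositions \ref{prop:FD}, \ref{prop:DF} and \ref{prop:flat}, we are in the FD case and $d\leq4$. Set
\[
\alpha_*=\tfrac d2\alpha-2>0,\qquad\beta_*=\tfrac d2\beta-2,\qquad k=\alpha_*s^\alpha-\beta_*s^\beta,\qquad\psi_\eps=\chi+\eps\Lambda .
\]
Then $\int\rho\psi_\eps=0$ and $\cL\Lambda=-2\omega-k$. So $\psi_\eps$ corresponds to $F=1+\eps(2\omega+k)$.

We first show that $T(\psi_\eps)$ is nonincreasing for $\eps\geq0$. Let $u=\psi_\eps\phi$. Testing $Lu=-F\phi$ against $ru'+\frac\nu2u$ gives
\[
\int\rho\big(\theta(P+R)-2(g+P)\big)\psi_\eps^2=\int\rho\big(2\theta(F+DF)-NF\big)\psi_\eps .
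\]
It follows that
\[
\frac d{d\eps}T(\psi_\eps)=3\int\rho\psi_\eps(d\,DF-2F)=6\eps\int\rho\psi_\eps\big((\alpha_*+1)k-\beta_*(\beta_*-\alpha_*)s^\beta\big).
\]
With $\mathcal B$ as in Lemma \ref{lem:form}, we have $\mathcal B(\chi,\chi)=\mathcal B(\chi,\Lambda)=0$. The form $\mathcal B$ cannot be nonpositive on a plane, so $\mathcal B(\Lambda,\Lambda)\geq0$. Therefore $\int\rho\psi_\eps k=-\eps\mathcal B(\Lambda,\Lambda)\leq0$. Next, $\int\rho\psi_\eps s^\beta>0$, because
\[
(\beta_*-\alpha_*)\int\rho\chi s^\beta=\int\rho\chi(\alpha_*g-k)=\frac{\alpha_*}2\int\rho\theta>0,\qquad\int\rho\Lambda s^\beta=\frac\beta2\int\rho\theta s^\beta>0 .
\]
Hence $J'\geq T(\psi_\eps)$ for every $\eps\geq0$.

Take $\eps=-\frac2d\chi(-\infty)$ and $\psi=\psi_\eps$, so that $\psi(-\infty)=0$. For this $\psi$, Proposition \ref{prop:FD} gives $\delta=(c_0-c_0(-\infty))\sigma/\theta>0$. Since $\int\rho\psi=0$, the function $a$ vanishes once, and $a(-\infty)=c_1(-\infty)-\eps>0$. From $H(-\infty)=0$ we get $F(\phi_0)=2g(\phi_0)a(-\infty)>0$. As $F(0)>0$ and $F$ first increases and then decreases in $s$, we have $F>0$ on $(0,\phi_0]$. Lemmas \ref{lem:E} and \ref{lem:low}, with $t_1\to-\infty$, give $T(\psi)>0$.
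\end{proof}

\subsection{Conclusion}

Propositions \ref{prop:ends} and \ref{prop:sub} prove Theorem \ref{thm:slope}(1). In cases (2) and (3), Proposition \ref{prop:key} shows that $J$ has at most one zero, at which $J'>0$. By Proposition \ref{prop:ends}, this zero exists in case (2), and in case (3) $J$ is positive if it has no zero. This proves Theorem \ref{thm:slope}.

Cases (1) and (2)(a) of Theorem \ref{thm:main} now follow from the criteria recalled in Section \ref{sec:prelim}. In particular, the standing wave at the critical frequency is unstable, since $J'(\omega_c)\neq0$. \qed

\end{document}
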